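# A short proof that more than three eighths of Dirichlet L-functions do not vanish at the central point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durkan and Pearce-Crump proved that $L(1/2,\chi)\neq0$ for at least $3/8-o(1)$ of the primitive characters of each parity, for every large modulus $q\not\equiv2\pmod4$. We give a short self-contained proof. It uses no exponential sums and no case analysis of the modulus. The cross term that is usually evaluated with Kloosterman sums is instead bounded by completing a square. The same argument gives the larger proportion $1-1/(3-\log4)=0.3803\ldots$.

## 1. Introduction

Let $q\not\equiv2\pmod4$. Write $\kappa(q)$ for the proportion of primitive characters $\chi$ modulo $q$ with $L(\frac12,\chi)\ne0$. For $j\in\{0,1\}$, write $\kappa_j(q)$ for the same proportion among those with $\chi(-1)=(-1)^j$.

Balasubramanian and Murty [BM] obtained the first positive proportion. For general moduli, the subsequent lower bounds, up to $o(1)$, are:

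- $1/3$, by Iwaniec and Sarnak [IS] and by Michel and VanderKam [MV];
- $0.3411$, by Bui [B];
- $7/19$, by Qin and Wu [QW];
- $3/8$, in each parity, by Durkan and Pearce-Crump [DP, Theorem 1].

For prime moduli, Khan and Ngo [KN] obtained $3/8$, and Khan, Milićević and Ngo [KMN] obtained $5/13$. The paper [DP] also obtains $5/13$ and $2/5$ under conditions on the factorisation of $q$. We do not recover these larger constants for restricted moduli.

The proof of [DP, Theorem 1] starts from the moment calculations of [IS, MV, QW] and splits into three cases according to the repeated prime factors of $q$. It uses correlation bounds for Kloosterman sums that rest on Deligne's work, stationary phase modulo prime powers, a $q$-analogue of Weyl differencing, and an operator bound modulo $p^2$.

We prove the following result, which contains [DP, Theorem 1].

**Theorem 1.** *For all sufficiently large $q\not\equiv2\pmod4$, each of $\kappa_0(q)$, $\kappa_1(q)$ and $\kappa(q)$ exceeds $3/8$.*

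The proof occupies Sections 2–4. It uses orthogonality of characters, the functional equation, and textbook estimates such as Stirling's formula and the divisor bound (see [IK]). No earlier moment asymptotic is assumed. Section 5 is not needed for Theorem 1. It refines the argument to improve the constant.

**Theorem 2.** *As $q\to\infty$ with $q\not\equiv2\pmod4$, each of $\kappa_0(q)$, $\kappa_1(q)$ and $\kappa(q)$ is at least*
$$1-\frac1{3-\log4}-o(1)=0.3803\ldots-o(1).$$

**The idea.** Let $W=L(\frac12,\chi)M(\frac12,\chi)$, where $M$ is a one-piece mollifier of length $q^\theta$. We apply Cauchy's inequality to $\operatorname{Re}W$. By the functional equation, this is the same as using the two-piece mollifier of [MV]. It requires the means of $W$, $|W|^2$ and $W^2$.

The first two are easy for every $\theta<1/2$. The third is the cross term. The papers [MV, KN, KMN, QW, DP] evaluate it asymptotically, which leads to Kloosterman sums and forces a shorter mollifier.

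We keep $\theta$ close to $1/2$ and only bound the cross term. In mean square, $W$ is a Dirichlet polynomial of length less than $q^{3/2}$, and we cut it into four pieces. A product of two pieces whose total length is less than $q^2$ has a trivial mean. Such products may therefore be added to $W^2$ at will, and we use them to complete a square. This step, identity (3) below, is the new ingredient.

## 2. Set-up

Since $\kappa(q)$ is a weighted average of $\kappa_0(q)$ and $\kappa_1(q)$, we fix $j$ and work with $\kappa_j(q)$. Let $\mathcal X$ be the set of primitive characters modulo $q$ with $\chi(-1)=(-1)^j$, and let $\mathbb E$ denote the average over $\chi\in\mathcal X$. Put $\ell=\log q$.

A *test function* is a real function in $C_c^\infty(\mathbb R)$, independent of $q$. Implied constants may depend on the test functions and on the small number $\varepsilon>0$. The notation $o(1)$ refers to $q\to\infty$ with $q\not\equiv2\pmod 4$.

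For $(ab,q)=1$, orthogonality and Möbius inversion give
$$\sum_{\chi\in\mathcal X}\chi(a)\bar\chi(b)=\frac12\sum_{\pm}(\pm1)^j\sum_{\substack{d\mid q\\ a\equiv\pm b\ (d)}}\mu(q/d)\varphi(d).\tag{1}$$
Taking $a=b=1$ shows that $|\mathcal X|=\frac12\varphi^*(q)+O(1)$, where $\varphi^*(q)$ counts the primitive characters. The function $\varphi^*$ is multiplicative, and $\varphi^*(p^\nu)\ge p^\nu/4$ unless $p^\nu=2$. Hence $|\mathcal X|\gg q^{1-\varepsilon}$.

**Lemma 3.** *For every $\varepsilon>0$,*
$$\sum_{\substack{a,b\ge1\\a\ne b}}\frac{|\mathbb E\,\chi(a)\bar\chi(b)|}{(ab)^{1+\varepsilon}}\ll q^{-1+\varepsilon}.$$

*Proof.* By symmetry, take $a>b$. If $a\equiv\pm b\pmod d$, then $a\mp b=dr$ with $r\ge1$, and $a>dr/2$. By (1), the sum is
$$\ll\frac1{|\mathcal X|}\sum_{d\mid q}d\sum_{b,r\ge1}(bdr)^{-1-\varepsilon}\ll\frac{\tau(q)}{|\mathcal X|}\ll q^{-1+\varepsilon}.\qquad\square$$

Fix $0<\theta<\frac12$ and a test function $P$ with $P(0)=1$ and $P(x)=0$ for $x\ge\theta$. Put
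$$H=q^\theta,\qquad \rho_h=\mu(h)P\Big(\frac{\log h}{\ell}\Big),\qquad M(s,\chi)=\sum_{h\le H}\frac{\rho_h\chi(h)}{h^s}.$$
For $\operatorname{Re}s>1$ we have $L(s,\chi)M(s,\chi)=\sum_n\lambda(n)\chi(n)n^{-s}$, where $\lambda(n)=\sum_{h\mid n}\rho_h$. Note that $\lambda(1)=1$ and $\lambda(n)\ll\tau(n)$. For a test function $f$, define
$$Z(f)=\sum_{n\ge1}\frac{\lambda(n)\chi(n)}{\sqrt n}\,f\Big(\frac{\log n}{\ell}\Big).$$

**Lemma 4.** *Let $f$ and $g$ be test functions.*

(i) *If $f$ is supported in $(-\infty,2)$, then $\mathbb E\,Z(f)=f(0)+o(1)$.*

(ii) *If $f$ and $g$ are supported in $(-\infty,t)$ and $(-\infty,t')$, where $t+t'\le2$, then $\mathbb E\,Z(f)Z(g)=f(0)g(0)+o(1)$.*

*Proof.* The supports are compact. So in both cases we are averaging a sum $\sum_{n\le N}c_n\chi(n)n^{-1/2}$, with $c_n\ll n^\varepsilon$ and $N=q^{2-\eta}$ for some fixed $\eta>0$. The term $n=1$ is the main term. By Lemma 3 with $b=1$, the other terms contribute $O(N^{1/2+2\varepsilon}q^{-1+\varepsilon})$, which is $o(1)$ for small $\varepsilon$. $\square$

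There is no complex conjugate in (ii). The only other input is the mean square of $Z(f)$. For a function $v$ on $[0,1+\theta]$, write
$$I(v)=\int_0^\theta P'(x)^2\int_x^{x+1}v(u)\,du\,dx.$$

**Proposition 5.** *For every test function $f$,*
$$\mathbb E|Z(f)|^2=f(0)^2+I(f^2)+o(1).$$

This is the classical mollified second moment of [IS] with a smooth weight inserted. We prove it in Section 4.

## 3. Proof of Theorem 1

Let $W=L(\frac12,\chi)M(\frac12,\chi)$. Since $W=0$ whenever $L(\frac12,\chi)=0$, Cauchy's inequality gives
$$(\mathbb E\operatorname{Re}W)^2\le\kappa_j(q)\,\mathbb E(\operatorname{Re}W)^2=\kappa_j(q)\cdot\tfrac12\big(\mathbb E|W|^2+\operatorname{Re}\mathbb E\,W^2\big).\tag{2}$$

### Truncation

We claim that $\mathbb E|W-Z(f)|^2=o(1)$ for any test function $f$ equal to $1$ on $[0,1+\theta]$.

To see this, take a test function $g$ equal to $1$ on $[0,4]$. Then
$$W-Z(g)=\sum_{h\le H}\frac{\rho_h\chi(h)}{\sqrt h}\sum_{n>q^3}\frac{\chi(n)}{\sqrt n}\Big(1-g\Big(\frac{\log hn}\ell\Big)\Big).$$
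The partial sums of $\chi$ are at most $q$ in modulus, so the inner sum is $O(q^{-1/2})$ by partial summation. Thus $W-Z(g)=o(1)$, uniformly in $\chi$. Also $\mathbb E|Z(g-f)|^2=o(1)$ by Proposition 5, because $g-f$ vanishes on $[0,1+\theta]$. This proves the claim.

### Four pieces

Let $0<\delta<\frac12-\theta$. Choose a smooth $\psi:\mathbb R\to[0,1]$ with $\psi(u)=1$ for $u\le-\delta$ and $\psi(u)=0$ for $u\ge-\delta/2$. Put
$$(t_0,t_1,t_2,t_3,t_4)=\big(-1,\tfrac12,\tfrac34,\tfrac54,\tfrac32\big),\qquad f_i(u)=\psi(u-t_i)-\psi(u-t_{i-1})\quad(1\le i\le4).$$
These test functions have the following properties:

- $f_i$ is supported in $(-\infty,t_i)$;
- $f_1+f_2+f_3+f_4=1$ on $[0,1+\theta]$;
- $f_1(0)=1$ and $f_2(0)=f_3(0)=f_4(0)=0$;
- as $\delta\to0$, $f_i$ tends boundedly and pointwise to the indicator function of $[t_{i-1},t_i)$.

Let $Z_i=Z(f_i)$ and $Z=Z_1+Z_2+Z_3+Z_4$. Then $\mathbb E|W-Z|^2=o(1)$. Hence Lemma 4(i), Proposition 5 and Cauchy's inequality give
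$$\mathbb E\,W=1+o(1),\qquad\mathbb E|W|^2=1+I(1)+o(1),\qquad \mathbb E\,W^2=\mathbb E\,Z^2+o(1).$$

### Completing the square

We have the identity
$$Z^2=Z_1(2Z-Z_1)+Z_2\big(\tfrac34Z_2+Z_3\big)+\big(\tfrac12Z_2+Z_3+Z_4\big)^2+Z_2Z_4.\tag{3}$$
Since $t_1+t_4=t_2+t_3=2$, Lemma 4(ii) shows that the first term has mean $1+o(1)$ and the second has mean $o(1)$. We bound the other two terms in absolute value, using $|Z_2Z_4|\le\frac14|Z_2|^2+|Z_4|^2$. Proposition 5 then gives
$$|\mathbb E\,W^2-1|\le I\Big(\big(\tfrac12f_2+f_3+f_4\big)^2+\tfrac14f_2^2+f_4^2\Big)+o(1).$$
The left side does not depend on $\delta$. Letting $q\to\infty$ and then $\delta\to0$, we obtain
$$\limsup_{q\to\infty}|\mathbb E\,W^2-1|\le I(v),\tag{4}$$
where $v$ takes the values $0,\ \frac12,\ 1,\ 2$ on $[0,\frac12)$, $[\frac12,\frac34)$, $[\frac34,\frac54)$, $[\frac54,\frac32)$ respectively.

Inserting these estimates in (2) gives
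$$\liminf_{q\to\infty}\kappa_j(q)\ge\Big(1+\frac12\int_0^{1/2}P'(x)^2G(x)\,dx\Big)^{-1},\qquad G(x)=1+\int_x^{x+1}v(u)\,du.\tag{5}$$

### Choice of the mollifier

Put
$$\Theta=2\int_0^{1/2}\frac{dx}{G(x)}.$$
The function $2/(\Theta G)$ has integral $1$ over $(0,\frac12)$. Approximate it in $L^2$ by functions $\phi\in C_c^\infty(0,\frac12)$ of integral $1$. For each such $\phi$, take $P(x)=\int_x^\infty\phi$ for $x\ge0$, extended to a test function on $\mathbb R$. This $P$ is admissible for some $\theta<\frac12$.

Since $G$ is bounded, $\frac12\int_0^{1/2} P'^2G$ tends to $1/\Theta$ along the approximation. So (5) gives
$$\liminf_{q\to\infty}\kappa_j(q)\ge\frac{\Theta}{1+\Theta}.\tag{6}$$

For our weight $v$, we have $G(x)=\frac{11}8+x$ on $[0,\frac14]$ and $G(x)=\frac98+2x$ on $[\frac14,\frac12]$. On each of these intervals $1/G$ is strictly convex, so its mean exceeds its value at the midpoint. Therefore
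$$\Theta>\frac12\Big(\frac1{G(1/8)}+\frac1{G(3/8)}\Big)=\frac12\Big(\frac23+\frac8{15}\Big)=\frac35.$$
(In fact $\Theta=\log\frac{221}{121}=0.6023\ldots$.) The right side of (6) therefore exceeds $3/8$. This proves Theorem 1, given Proposition 5. $\square$

## 4. Proof of Proposition 5

The methods of this section are standard. Step 1 is a shifted second moment of the kind used in [MV, Y], and the kernel that cancels an unwanted pole is as in [Y]. Step 2 is the Fourier treatment of smooth sieve weights, as in [GT, Appendix D].

Put $F(s,\chi)=L(\frac12+s,\chi)M(\frac12+s,\chi)$. This function is entire and grows polynomially in vertical strips. The functional equation reads
$$L(\tfrac12+s,\chi)=\epsilon_\chi X(s)L(\tfrac12-s,\bar\chi),\qquad X(s)=\Big(\frac q\pi\Big)^{-s}\frac{\Gamma(\frac14+\frac{j-s}2)}{\Gamma(\frac14+\frac{j+s}2)}.$$
All we need about the root number is that $\epsilon_\chi\epsilon_{\bar\chi}=1$. In the strip $-1\le\operatorname{Re}s\le\frac13$, the function $X$ is holomorphic and $X(s)\ll q^{-\operatorname{Re}s}(1+|s|)$.

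Let $\zeta_q(s)=\zeta(s)\prod_{p\mid q}(1-p^{-s})$, and define
$$D_+(w)=\zeta_q(1+w)\sum_{(hk,q)=1}\frac{\rho_h\rho_k}{[h,k]^{1+w}},\qquad D_-(w)=\zeta_q(1-w)\sum_{(hk,q)=1}\frac{\rho_h\rho_k}{[h,k]\,(h,k)^{w}}.$$
The sums are finite, so $D_\pm$ are holomorphic except for at most a simple pole at $w=0$.

### Step 1: reduction to the diagonal

Let $\operatorname{Re}\alpha=\operatorname{Re}\beta=1/\ell$ and $w=\alpha+\beta$. In this step, $O^*(A)$ means $O\big(Aq^{C\varepsilon}(1+|\alpha|+|\beta|+|s|)^C\big)$ for an absolute constant $C$, with $|s|$ omitted when $s$ is absent. We show that
$$\mathbb E\,F(\alpha,\chi)F(\beta,\bar\chi)=D_+(w)+X(\alpha)X(\beta)D_-(w)+O^*\big((H^2/q)^{1/4}\big).\tag{7}$$
Since $\theta<\frac12$, the error term saves a power of $q$ when $\varepsilon$ is small.

Put $\sigma=\frac12+\varepsilon$ and
$$D(s)=\mathbb E\,F(\alpha+s,\chi)F(\beta+s,\bar\chi),\qquad K(s)=(qH^2)^se^{s^2}\,\frac{w+2s}{ws}.$$
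The kernel $K$ decays rapidly on vertical lines, and its only pole is at $s=0$, with residue $1$. Note also that $1/|w|\le\ell$. By Cauchy's theorem,
$$D(0)=\frac1{2\pi i}\int_{(\sigma)}D(s)K(s)\,ds-\frac1{2\pi i}\int_{(-\sigma)}D(s)K(s)\,ds.\tag{8}$$

On the line $\operatorname{Re}s=\sigma$, both Dirichlet series converge absolutely. The diagonal terms give $\sum_{(n,q)=1}\lambda(n)^2n^{-1-w-2s}=D_+(w+2s)$. So Lemma 3 and the divisor bound give
$$D(s)=D_+(w+2s)+O^*(q^{-1}).$$

On the line $\operatorname{Re}s=-\sigma$, apply the functional equation to both $L$-functions:
$$D(s)=X(\alpha+s)X(\beta+s)\sum_{h,k\le H}\ \sum_{m,n\ge1}\frac{\rho_h\rho_k}{\sqrt{hkmn}}\Big(\frac mh\Big)^{\alpha+s}\Big(\frac nk\Big)^{\beta+s}\,\mathbb E\,\chi(hn)\bar\chi(km).$$
The solutions of $hn=km$ are $m=rh/(h,k)$ and $n=rk/(h,k)$ with $r\ge1$. They contribute $D_-(w+2s)$ to the quadruple sum.

For large $q$, every coefficient in that sum is $\ll H^{2+4\varepsilon}(hkmn)^{-1-\varepsilon/2}$. By Lemma 3 and the divisor bound, the terms with $hn\ne km$ therefore contribute $O^*(H^2/q)$. The factor in front is $O^*(q)$, so
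$$D(s)=X(\alpha+s)X(\beta+s)D_-(w+2s)+O^*(H^2).$$

Each of the two error terms contributes $O^*(H/\sqrt q)$ to (8), which is acceptable. In the main terms, move the first integral to $\operatorname{Re}s=-\frac14$ and the second to $\operatorname{Re}s=\frac14$. The zero of $K$ at $s=-w/2$ cancels the pole of $D_\pm(w+2s)$. The residues at $s=0$ give the two main terms of (7).

It remains to bound the integrals on the new lines. There the factors $\zeta_q$ are $O^*(1)$. We also have $\sum_{h,k\le H}[h,k]^{-1}\ll\ell^3$ and $[h,k]^{1/2}\le H$. Hence
$$D_+(w+2s)=O^*(H)\quad(\operatorname{Re}s=-\tfrac14),$$
$$X(\alpha+s)X(\beta+s)D_-(w+2s)=O^*(q^{-1/2})\quad(\operatorname{Re}s=\tfrac14).$$
The kernel supplies the factors $(qH^2)^{-1/4}$ and $(qH^2)^{1/4}$ respectively. Both integrals are therefore $O^*((H^2/q)^{1/4})$, which proves (7).

### Step 2: evaluation of the diagonal

For a test function $f$, the transform $\tilde f(z)=\int f(u)e^{zu}\,du$ is entire and decays faster than any power of $|z|$ in vertical strips. Fourier inversion gives, on any vertical line,
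$$f(u)=\frac1{2\pi i}\int\tilde f(z)e^{-zu}\,dz.\tag{9}$$
Insert (9) in the definition of $Z(f)$ on a line far to the right, and then move the line. This gives
$$Z(f)=\frac1{2\pi i}\int_{(1)}\tilde f(z)F(z/\ell,\chi)\,dz.$$
Since $f$ and $\lambda$ are real, the same formula with $\bar\chi$ gives $\overline{Z(f)}$.

Multiply the two formulae and apply (7). Then apply (9) to the factors $P$ in $\rho_h$ and $\rho_k$. The sums over $h$ and $k$ become absolutely convergent Euler products, and we get
$$\mathbb E|Z(f)|^2=\frac1{(2\pi i)^4}\int\tilde f(z_1)\tilde f(z_2)\tilde P(\xi_1)\tilde P(\xi_2)\,R\;dz_1\,dz_2\,d\xi_1\,d\xi_2+o(1).\tag{10}$$
Here all four variables have real part $1$. With $z=z_1+z_2$,
$$R=Q(z,z+\xi_1,z+\xi_2)+X(z_1/\ell)X(z_2/\ell)\,Q(-z,\xi_1,\xi_2),$$
where
$$Q(a,b,c)=\zeta_q\Big(1+\frac a\ell\Big)\prod_{p\nmid q}\Big(1-\frac1{p^{1+b/\ell}}-\frac1{p^{1+c/\ell}}+\frac1{p^{1+d/\ell}}\Big),\qquad d=b+c-a.$$
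In both terms of $R$ we have $d=z+\xi_1+\xi_2$ and $\operatorname{Re}a=\pm2$, and the real parts of $b,c,d$ lie in $[1,4]$.

We first bound $R$ crudely. The product over $p\nmid q$ is at most $\zeta(1+1/\ell)^3$ in modulus, and $\zeta_q(1+a/\ell)\ll\ell|a|\prod_{p\le q}(1+e^2/p)$. Hence $R\ll(\ell|z_1z_2|)^{O(1)}$. By the rapid decay of $\tilde f$ and $\tilde P$, we may restrict (10) to the region where all four variables have modulus at most $\sqrt\ell$, at a cost of $o(1)$.

The following three estimates hold uniformly in this region.

**(a)** From the definition, $X(z_i/\ell)=(1+o(1))e^{-z_i}$.

**(b)** For $s\in\{a/\ell,\,b/\ell,\,c/\ell,\,d/\ell\}$,
$$\zeta_q(1+s)=(1+o(1))\frac{\varphi(q)}{qs}.$$
Indeed $s\ll\ell^{-1/2}$, so $\zeta(1+s)=(1+o(1))/s$. For $p\mid q$ we have $(1-p^{-1-s})/(1-p^{-1})=1+O(|s|p^{-1}\log p)$. Finally $\sum_{p\mid q}p^{-1}\log p\ll\log\ell$, as one sees by splitting the sum at $p=\ell$.

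**(c)** The product over $p\nmid q$ equals
$$(1+o(1))\frac{\zeta_q(1+d/\ell)}{\zeta_q(1+b/\ell)\,\zeta_q(1+c/\ell)}.$$
Indeed, with $x=p^{-1-b/\ell}$, $y=p^{-1-c/\ell}$ and $t=p^{-1-d/\ell}$,
$$1-x-y+t=\frac{(1-x)(1-y)-(x-t)(y-t)}{1-t}=\frac{(1-x)(1-y)}{1-t}\Big(1+O\Big(\frac{\log^2p}{\ell p^2}\Big)\Big).$$

By (b) and (c), $Q(a,b,c)=(1+o(1))\,bc/(ad)$. Since $bc/(ad)$ grows at most polynomially, the relative errors contribute $o(1)$ to (10). We may therefore replace $R$ by
$$\frac{(z+\xi_1)(z+\xi_2)-e^{-z}\xi_1\xi_2}{z(z+\xi_1+\xi_2)}=1+\xi_1\xi_2\int_0^\infty e^{-(\xi_1+\xi_2)x}\int_x^{x+1}e^{-(z_1+z_2)u}\,du\,dx,$$
and then extend the integration back to the full lines.

The four variables now separate. Using (9) and its derivative $\frac1{2\pi i}\int\xi\tilde P(\xi)e^{-\xi x}\,d\xi=-P'(x)$, we obtain
$$\mathbb E|Z(f)|^2=f(0)^2P(0)^2+\int_0^\infty P'(x)^2\int_x^{x+1}f(u)^2\,du\,dx+o(1).$$
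This is Proposition 5, and the proof of Theorem 1 is complete. $\square$

## 5. More pieces: proof of Theorem 2

Let $r$ be continuous and nondecreasing on $[0,\frac12)$, with $r(0)=1$. We first show that (4) also holds for the weight
$$v=0\ \text{ on }[0,\tfrac12],\qquad v(1-s)=\frac1{r(s)},\quad v(1+s)=r(s)\quad(0\le s<\tfrac12).\tag{11}$$

Fix $N\ge1$, and put $s_i=i/(2N)$ and $r_i=r(s_{i-1})$, so that $r_1=1$. Cut $Z$ as in Section 3, now at the points $1\pm s_i$ for $0\le i\le N$. This gives
$$Z=Z_1+\sum_{i=1}^N(A_i+B_i),$$
where $A_i$ corresponds to the interval $[1-s_i,1-s_{i-1})$ and $B_i$ to $[1+s_{i-1},1+s_i)$. By Lemma 4(ii), every product $A_iA_k$ has mean $o(1)$. So does every product $A_iB_k$ with $i>k$.

Put $U_m=\sum_{i\ge m}A_i/r_i$ and $V_m=\sum_{i\ge m}B_i$, and consider
$$S=(U_1+V_1)^2+2\sum_{m=2}^N(r_m-r_{m-1})U_mV_m.$$
The coefficient of $A_iB_k$ in $S$ is $2r_{\min(i,k)}/r_i$, which equals $2$ when $i\le k$. The products $B_iB_k$ have the same coefficients in $S$ as in $(Z-Z_1)^2$. Hence $S-(Z-Z_1)^2$ has mean $o(1)$. Since $Z_1(2Z-Z_1)$ has mean $1+o(1)$ as before,
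$$\mathbb E\,W^2=1+\mathbb E\,S+o(1).$$

Now use the bound
$$|S|\le|U_1+V_1|^2+\sum_{m=2}^N(r_m-r_{m-1})\big(|U_m|^2+|V_m|^2\big),$$
apply Proposition 5, and let $\delta\to0$. This gives (4) with the weight that equals $0$ on $[0,\frac12)$, $1/r_i$ on the interval of $A_i$, and $r_i$ on the interval of $B_i$. These weights are at most $r(\theta)$ on $[0,1+\theta]$. Letting $N\to\infty$ and using bounded convergence proves (4) for the weight (11).

Consequently (5) holds with
$$G(x)=1+\int_0^{1/2}\frac{ds}{r(s)}+\int_0^xr(s)\,ds,$$
and (6) follows whenever $G$ is bounded.

To choose $r$, put $\gamma=2\log2-1$, so that $\int_0^1t(1+t)^{-2}\,dt=\gamma/2$. For $0\le s<\frac12$, define $y(s)\in(0,1]$ and $r(s)$ by
$$\gamma s=\int_{y(s)}^1\frac{t\,dt}{(1+t)^2},\qquad r(s)=\frac1{y(s)}.$$
Then $y$ decreases continuously from $1$ towards $0$, so $r$ is admissible. The substitution $t=y(s)$ gives
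$$\gamma\,G(x)=\gamma+\int_0^1\frac{t^2\,dt}{(1+t)^2}+\int_{y(x)}^1\frac{dt}{(1+t)^2}=\frac1{1+y(x)}.$$
In particular $G$ is bounded. The same substitution gives
$$\Theta=2\int_0^{1/2}\frac{dx}{G(x)}=2\int_0^1\frac{t\,dt}{1+t}=2-\log4.$$
Theorem 2 now follows from (6). $\square$
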